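\documentclass{amsart}
\usepackage{amssymb}

\newcommand\GR{\mathcal G}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\PP{\mathbb P}
\newcommand\cI{\mathcal I}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\fA{\mathfrak A}
\newcommand\fB{\mathfrak B}
\newcommand\fD{\mathfrak D}
\newcommand\fJ{\mathfrak J}
\newcommand\fR{\mathfrak R}
\newcommand\lgg{\mathfrak g}
\newcommand\db{\overline\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\Psm[2]{\psi_{\rm inv}^{#1}(#2)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The algebraic index of families]{An index theorem for gauge-invariant families: Compactly supported kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic family invariant under a bundle of Lie groups $\GR\to B$ has an index in the $K$-theory of the ring of compactly supported invariant kernels of class $C^k$. We prove that, for $1\le k<\infty$, this uncompleted ring has the same $K_0$-group as $C^*_r(\GR)$. The fibers of $\GR$ may be arbitrary Lie groups with finitely many components. The action is proper and cocompact, with a free orbit of positive codimension in each fiber. In particular, Nistor's index formula for solvable groups holds before completion. As an application, the gauge-equivariant index vanishes exactly when the family has perturbations, by kernels of any prescribed finite smoothness, whose inverses have compactly supported convolution kernels. These statements are false for $k=\infty$.
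\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a bundle of Lie groups $\GR\to B$ act on $Y\to B$, and let $A$ be an invariant family of elliptic operators on the fibers of $Y$. For free actions, Nistor \cite{N} introduced the gauge-equivariant index $\ind_\GR(A)\in K_0(C^*_r(\GR))$. When the fibers of $\GR$ are simply-connected and solvable, he identified this group with $K^0(\lgg^*)$, where $\lgg$ is the bundle of Lie algebras, and proved a formula of Atiyah--Singer type for the Chern character of the index. Bundles of compact groups were treated by Nistor and Troitsky \cite{NT,NT2}. For a single group with finitely many components, $K_*(C^*_r(G))$ is given by the Connes--Kasparov isomorphism, proved in general by Chabert, Echterhoff and Nest \cite{CEN}.

These results concern a $C^*$-completion. The parametrix of $A$ defines a finer invariant, the {\em algebraic index}
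$$
\ind^k(A)\in K_0(\cI^k(Y)),
$$
where $\cI^k(Y)$ is the ring of invariant $C^k$ kernels whose support is compact modulo $\GR$. For $k=\infty$ this is the ring $\Psm{-\infty}Y$ of \cite{N}. In general $\cI^k(Y)$ is not closed under holomorphic functional calculus, because supports grow in a Neumann series. The usual density arguments therefore give no information on its $K$-theory.

Our main result, Theorem \ref{T.main}, is that for $1\le k<\infty$ the natural map
\begin{equation}\label{eq.main}
K_0(\cI^k(Y))\longrightarrow K_0(C^*_r(\GR))
\end{equation}
is an isomorphism for every bundle of Lie groups with finitely many components. The action need not be free: it is proper and cocompact, with a free orbit of positive codimension in each fiber. The map remains injective for every closed subfamily of such a bundle. It follows that Nistor's formula computes the algebraic index (Theorem \ref{T.formula}).

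The refinement has an analytic consequence. By \cite[Theorem 1]{N}, a family of index zero has a perturbation that is invertible between Sobolev spaces. We show that it has a perturbation whose inverse has a {\em compactly supported} convolution kernel (Theorem \ref{T.inverse}). The perturbation can be taken of class $C^k$ for any finite $k$. The restriction to finite $k$ is necessary in all these results, already for $\GR=\RR$ (Theorem \ref{T.smooth}).

The closest earlier work is as follows. Connes \cite[p.~142]{Connes} observed that the index in $K_0(C_c^\infty(\RR))$ is not determined by the principal symbol. Carrillo Rouse \cite{CR} obtained, for any Lie groupoid, an index depending only on the symbol class, by using $C^k$ kernels and dividing $K_0$ by homotopy. Here no quotient is taken, and the group is computed. For discrete groups, the $K$-theory of group rings over operator ideals was studied by Yu \cite{Yu} and by Corti\~nas and Tartaglia \cite{CTa}. Isomorphisms like \eqref{eq.main} are known as Oka principles, after Bost \cite{Bost}. Lafforgue \cite{La1} proved such results for Banach convolution algebras. Bradd \cite{Bradd} treated the Casselman algebra of a reductive group, cut down to suitable finite sets of $K$-types. These algebras are still completions. We know of no earlier computation of the left side of \eqref{eq.main} for a non-compact connected semisimple group.

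The proof pulls a class back along a tower of projective bundles and bundles of affine lines until the action becomes proper. At each stage the class is recovered by a transfer built from the Dolbeault complex, as in Atiyah's proof of equivariant Bott periodicity \cite{At}. Our groups preserve no metric on the projective spaces, so this transfer is not defined on $C^*$-algebras. It is defined on compactly supported kernels, for which the growth of a representation is irrelevant. Non-unitary representations are used in a related way by Lafforgue \cite{La2}, and transfers are a standard tool for the Farrell--Jones conjecture \cite{BLR}.

Section \ref{S.def} fixes the setting and defines the algebraic index. Section \ref{S.alg} contains three algebraic lemmas. In Section \ref{S.conv} we replace $\cI^k(Y)$ by a convolution algebra with values in the Schatten ideals. The transfer is constructed in Section \ref{S.transfer} and the tower in Section \ref{S.tower}. Section \ref{S.formula} completes the proof of \eqref{eq.main} and gives the index formula. The last section treats compactly supported inverses and the case $k=\infty$.

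Manifolds are Hausdorff and second countable, pseudodifferential operators are classical, and $K_0$ always denotes algebraic $K$-theory.

\section{The algebraic index: Definition}\label{S.def}

Let $B$ be a compact connected manifold. A {\em family of Lie groups} is a submersion $\GR\to B$ with smoothly varying group structures on its fibers. We fix a smooth family of left Haar measures. The family is a {\em bundle} if it is locally isomorphic to a product $U\times G$. A family of mutually isomorphic simply-connected groups, as in \cite[Theorem 5]{N}, is a bundle. Indeed, its structure constants move in one orbit of the general linear group, and a local trivialization of the Lie algebras integrates.

We call $\GR$ {\em admissible} if it is a closed subfamily of a bundle whose fibers have finitely many components. Admissible families need not be locally trivial. An example is $\RR^n\rtimes_{\exp(tX_b)}\RR$, for any smooth family of matrices $X_b$.

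A {\em $\GR$-manifold} is a submersion $M\to B$ with a smooth fiberwise action. It is {\em proper} if $(g,x)\mapsto(gx,x)$ is a proper map $\GR\times_BM\to M\times M$.

\smallskip
\noindent{\bf Assumption.} {\em Throughout, $Y$ is a proper $\GR$-manifold such that $Y/\GR$ is compact, $d:=\dim Y-\dim\GR>0$, and each fiber $Y_b$ contains a point with trivial stabilizer.}
\smallskip

We fix an invariant smooth density on the fibers of $Y$. Vector bundles on $Y$ are equivariant, Hermitian, and of constant positive rank. We write $L^2(Y;E)$ for the family of spaces $L^2(Y_b;E)$. Put
$$
Y_0=\GR\times\TT^d,\qquad H=L^2(\TT^d).
$$

By a {\em $C^k$ kernel} we mean an invariant family of integral operators whose Schwartz kernel is of class $C^k$ in all variables, including $b$, and has compact support modulo $\GR$. The $C^k$ kernels acting on sections of $E$ form a ring $\cI^k(Y;E)$.

An invariant family of operators is {\em tame} if it maps compactly supported $C^l$ sections to compactly supported $C^{l'}$ sections, and composition with it on either side maps $C^l$ kernels to $C^{l'}$ kernels, where $l'\to\infty$ as $l\to\infty$. It is {\em regular} if one can take $l'=l$. For an isometry, we require these properties of the adjoint as well. As in \cite{N}, $\Psm m{Y;E_0,E_1}$ denotes the invariant pseudodifferential families of order $m$ with compact support modulo $\GR$. They are tame.

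\begin{lemma}\label{L.isom}
{\rm (a)} There is a regular isometry $V_1:L^2(Y;E)\to L^2(\GR\times\TT^n)^N$, for some $n$ and $N$.

{\rm (b)} There are disjoint closed invariant sets $C_1,C_2\subset Y$ such that, for every $E$ and $i=1,2$, there is a regular isometry $L^2(Y_0)\to L^2(Y;E)$ with range supported in $C_i$.

{\rm (c)} There is a regular unitary $L^2(Y_0)^2\to L^2(Y_0)$.
\end{lemma}

\begin{proof}
(a) Choose finitely many real smooth functions $\rho_i$, compactly supported in fibered charts that trivialize $E$, with $\sum_i\int\rho_i(g^{-1}y)^2dg=1$. Put $(V_1u)(g)=(\rho_i\cdot g^{-1}u)_i$ and use the charts to transport each component isometrically to a torus.

(b) A small transversal at a point with trivial stabilizer gives an equivariant open embedding $\GR|_U\times\RR^d\to Y$, with $U\subset B$ open. Injectivity follows from properness. Call such an embedding a tube. Choose finitely many tubes and compact subsets $U'\subset U$ covering $B$. In each tube consider the segments $\{(e_b,t,0,\dots,0):0\le t\le1\}$, $b\in U'$.

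Let $m=\dim B+1$. For each tube take smooth invariant functions on $Y$ that restrict to $t,t^2,\dots,t^m$ on its segments. A linear combination of all these functions is constant on a given segment only if its coefficients satisfy $m$ independent linear conditions, which depend smoothly on $b$. By Sard's theorem some combination $f$ is constant on no segment. By compactness its oscillation on every segment exceeds some $\epsilon>0$.

Take $2m$ disjoint closed arcs in $\RR/\epsilon\ZZ$. Their inverse images under $f$ are disjoint closed invariant sets, and the interior of each contains a point with trivial stabilizer in every fiber. Let $C_1$ be the union of the first $m$ sets and $C_2$ the union of the others.

Every open cover of $B$ has a finite refinement that splits into $m$ families of disjoint sets. Hence $C_i$ contains finitely many disjoint tubes whose bases $U_\alpha$ cover $B$. Take a smooth partition of unity $\sum\rho_\alpha^2=1$ subordinate to the $U_\alpha$, and a real $\chi\in C_c^\infty(\RR^d)$ with $\sum_{\nu\in\ZZ^d}\chi(z+\nu)^2=1$. Send $v$ to the section that equals
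$$
\rho_\alpha(b)\,\chi(z)\,v(g,z\bmod\ZZ^d)\,s_\alpha(g,z)
$$
on the tube over $U_\alpha$. Here $s_\alpha$ is an invariant section of $E$ such that $|s_\alpha|^2$ times the density is $dg\,dz$. This map is a regular isometry.

(c) Send $(v,w)$ to $v(2z_1,z')+e^{2\pi iz_1}w(2z_1,z')$.
\end{proof}

Let $\omega:L^2(\TT^n)^N\to H$ be the unitary that matches the Fourier bases, each listed in order of increasing frequency. Corresponding frequencies are bounded by powers of one another, so
$$
V=\omega V_1:L^2(Y;E)\to L^2(Y_0)=L^2(\GR;H)
$$
is a tame isometry. For $T\in\cI^k(Y;E)$ we have
$$
(VTV^*u)(g)=\int a(g^{-1}h)u(h)\,dh,
$$
where $a$ is a compactly supported $C^k$ function from $\GR$ to the Hilbert--Schmidt operators on $H$. The map $T\mapsto a$ is a homomorphism into the stabilization of $C^*_r(\GR)$. It induces the map \eqref{eq.main}, which we denote by
$$
\iota:K_0(\cI^k(Y;E))\to K_0(C^*_r(\GR)).
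$$

Let $A\in\Psm m{Y;E_0,E_1}$ be elliptic, with parametrix $Q\in\Psm{-m}{Y;E_1,E_0}$. Put $S_0=1-QA$, $S_1=1-AQ$, and
\begin{equation}\label{eq.Theta}
\Theta=\begin{pmatrix}S_0&-(1+S_0)Q\\A&S_1\end{pmatrix},\qquad
\Theta^{-1}=\begin{pmatrix}S_0&(1+S_0)Q\\-A&S_1\end{pmatrix}.
\end{equation}
Let $e_i$ be the projection of $E_0\oplus E_1$ onto $E_i$. Then $\Theta e_0\Theta^{-1}-e_1$ is a $C^\infty$ kernel. For $1\le k\le\infty$, the {\em algebraic index} is
$$
\ind^k(A)=[\Theta e_0\Theta^{-1}]-[e_1]\in K_0(\cI^k(Y;E_0\oplus E_1)).
$$
This is the usual formula for the boundary map, so $\ind_\GR(A):=\iota(\ind^k(A))$ is the gauge-equivariant index of \cite{N} when the action is free.

\section{Three lemmas on $K_0$}\label{S.alg}

All rings are complex algebras, and $J^+$ denotes $J$ with a unit adjoined. We use the following standard facts \cite{Bass,CMR}. The functor $K_0$ is half exact and split exact, and it vanishes on nilpotent rings. If $v,v'$ are multipliers with $v'v=1$, then $a\mapsto vav'$ induces the identity on $K_0$.

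If $J$ is an ideal of a unital ring $R$, then by excision $K_0(J)$ is the group of triples $[P,P',T]$. Here $T:P\to P'$ is a map of finitely generated projective $R$-modules that is invertible modulo $J$. The class depends only on $T$ modulo $J$, is additive under direct sums and composition, and vanishes if $T$ is invertible. These are the defining relations. Idempotent matrices $p\equiv p'$ modulo $J$ give a class $[p,p']$.

\begin{lemma}\label{L.torsion}
Let $(P_q,\partial)$ be a finite sequence of finitely generated projective $R$-modules and maps that becomes a contractible complex modulo $J$, with contraction $h$. Then
$$
\chi(P,\partial)=[P_{\rm even},P_{\rm odd},\partial+h]\in K_0(J)
$$
is independent of $h$. It is additive, depends only on $\partial$ modulo $J$, and vanishes for complexes that are contractible over $R$.
\end{lemma}

\begin{proof}
Modulo $J$, the map $(\partial+h)^2=1+h^2$ is invertible. If $h'$ is another contraction, then $(\partial+h)(1+h(h'-h))(\partial+h')$ is unitriangular modulo $J$ with respect to the grading. Unitriangular maps lift to automorphisms. So the class defined by $h'$ is $-[P_{\rm odd},P_{\rm even},\partial+h]$, whatever $h'$ is. The other statements follow.
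\end{proof}

\begin{lemma}\label{L.morita}
Let $T=\left(\begin{smallmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{smallmatrix}\right)$ be a ring of block matrices with $T_{22}=T_{21}T_{12}$. Then $K_0(T_{11})\to K_0(T)$ is an isomorphism.
\end{lemma}

\begin{proof}
Adjoin a unit $e$ to the first corner. The ring $I=T\oplus\CC e$ satisfies $I=IeI$. By split exactness it suffices to prove that $K_0(eIe)\simeq K_0(I)$.

Call a right $I^+$-module small if it is a summand of some $(eI)^n$. Small modules correspond to finitely generated projective $eIe$-modules. A finitely generated module $C$ with $CI=C$ is a quotient of some $(eI)^n$, since it is generated by $Ce$.

Given a triple $(P,P',f)$, apply this to the cokernel of $f$. We obtain $g:(eI)^n\to P'$ such that $(f,g):P\oplus(eI)^n\to P'$ is onto. Its kernel $P''$ is finitely generated, projective, and zero modulo $I$, hence small. Assign to the triple the class $[P'']-n[eI]\in K_0(eIe)$.

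Comparing $g$ and $g'$ with $(g,g')$ shows that this class is independent of $g$. It is additive under sums and composition. A map $P\to P'$ that vanishes modulo $I$ factors through some $(eI)^n$. Adding it to $f$ therefore changes $(f,g)$, for large enough $g$, only by an automorphism of the source. We have thus defined a map $K_0(I)\to K_0(eIe)$. It is inverse to the natural map, which sends a small module $P$ to $[P,0,0]$.
\end{proof}

Fix isometries $v_0,v_1,v_2\in B(H)$ with orthogonal ranges.

\begin{lemma}\label{L.nil}
Let $R=B(H)\oplus J$ be a ring with unital subring $B(H)$ and ideals $I\subset J$. Suppose that each element of $J$ has a power in $I$, and that for each $a\in J$ there is $c\in J$ with
\begin{equation}\label{eq.swindle}
c=v_0av_0^*+\tfrac12v_1cv_1^*+\tfrac12v_2cv_2^*.
\end{equation}
Then $K_0(I)\to K_0(J)$ is an isomorphism.
\end{lemma}

\begin{proof}
A unitary $H^n\simeq H$ identifies $M_n(J/I)$ with $J/I$. So all matrices over $J/I$ are nilpotent, $K_0(J/I)=0$, and the map is onto. Its kernel consists of the classes $[R,R,u]$ with $u\in1+J/I$. Every such $u$ is $\exp a$ for some $a\in J$, the series being finite modulo $I$.

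Put $\delta(a)=[R,R,\exp a]$. Then $\delta$ is additive on commuting elements, and $\delta(v_iav_i^*)=\delta(a)$. Equation \eqref{eq.swindle} gives $\delta(c)=\delta(a)+2\delta(c/2)=\delta(a)+\delta(c)$. Hence $\delta(a)=0$.
\end{proof}

In our applications \eqref{eq.swindle} is solved by $c=\sum_w2^{-|w|}v_wv_0av_0^*v_w^*$, where $w$ runs over the finite words in $1,2$. This is a copy of $a\otimes D$, where $D$ has the eigenvalue $2^{-n}$ with multiplicity $2^n$. So it suffices that $J$ be stable under tensoring with Hilbert--Schmidt operators.

\section{Convolution algebras with Schatten class values}\label{S.conv}

{\em In Sections \ref{S.conv}--\ref{S.formula}, an integer $1\le k<\infty$ is fixed.}

Let $M$ be a $\GR$-manifold. On $\GR\times_BM$ use local coordinates made of coordinates on $\GR$ and fiber coordinates on $M$. For $j\le\infty$, a derivative $\partial^\gamma$ is {\em $j$-allowed} if $|\gamma|\le j$ and its order in the coordinates of $\GR$ is at most $k$. Let $\fB^j(M)$ consist of the compactly supported functions $\GR\times_BM\to B(H)$ whose $j$-allowed derivatives exist and are continuous in norm. The product is
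$$
(ff')(g,x)=\int f(h,x)f'(h^{-1}g,h^{-1}x)\,dh.
$$
Let $\fA^j(M)$ be the ideal of functions that are bounded in some Schatten class $\cS^p$, $1\le p<\infty$. Put $F^j(M)=K_0(\fA^j(M))$. We omit $j$ when $j=\infty$. Note that $\fA^j(B)=\fA(B)$ for $j\ge k$.

We may replace $H$ by any infinite-dimensional separable Hilbert space, since all isometries between two such spaces induce the same identification of the groups $F^j(M)$.

The reduced norm $\|f\|_r$ is the supremum, over $x\in M$, of the norms of the operators
\begin{equation}\label{eq.regular}
u\longmapsto\int f(g^{-1}h,g^{-1}x)u(h)\,dh
\end{equation}
on $L^2(\GR_b;H)$, where $x\in M_b$. The completion of $\fA(M)$ is the stabilization of $C^*_r(M):=C_0(M)\rtimes_r\GR$. Put
$$
N(M)=\ker\big(F(M)\to K_0(C^*_r(M))\big).
$$

We first compare $J:=\fA(B)$ with the rings of kernels. Let $\Lambda\in B(H)$ multiply the $\nu$-th Fourier basis vector by $1/\nu$.

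\begin{lemma}\label{L.factor}
For $a\in J$ and $n\ge1$, some power of $a$ belongs to $J\Lambda^nJ$.
\end{lemma}

\begin{proof}
The function $a$ is Lipschitz, compactly supported, and bounded in some $\cS^p$. Approximate its values on an $\epsilon$-net by operators of rank $O(\epsilon^{-p})$. This gives $\delta>0$ and projections $P_i$ of rank at most $2^i$ with $\sup\|(1-P_i)a\|\le C2^{-\delta i}$.

For $m>k$ put
$$
x_i=a^m-((1-P_i)a)^m=\sum_{l=0}^{m-1}((1-P_i)a)^lP_ia^{m-l}.
$$
In the Leibniz formula for a derivative of order at most $k$, at least $m-k$ factors are not differentiated. Thus $\|a^m-x_i\|_{C^k}\le C_m2^{-\delta(m-k)i}$. Now write
$$
a^{2m}=x_0^2+\sum_{i\ge0}\big((x_{i+1}-x_i)x_{i+1}+x_i(x_{i+1}-x_i)\big)
=\sum_{i\ge0}\sum_{l=1}^{2m}y_{il}P_iz_{il}.
$$
Here $y_{il},z_{il}\in B(H)\oplus\fB(B)$ have supports in a fixed compact set. After multiplying them by reciprocal scalars, both have $C^k$ norm $O(2^{-\delta(m-k)i/2})$.

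Choose partial isometries $w_{il}$ with initial projections $P_i$, whose ranges are spanned by disjoint sets of basis vectors with indices $O(2^i)$. If $\delta(m-k)>2n$, the series
$$
y=\sum y_{il}w_{il}^*\Lambda^{-n},\qquad z=\sum w_{il}z_{il}
$$
converge in $C^k$. Then $a^{2m+2}=(ay)\Lambda^n(za)\in J\Lambda^nJ$.
\end{proof}

\begin{lemma}\label{L.compare}
The map $T\mapsto VTV^*$ induces an isomorphism $K_0(\cI^k(Y;E))\simeq F(B)$.
\end{lemma}

\begin{proof}
Let $S=V\cI^k(Y;E)V^*\subset J$ and $R=B(H)\oplus J$. If $T,T'$ are $C^k$ kernels, then $VT'$ and $TV^*$ have kernels of class $C^k$ with values in $H$ and $H^*$. Hence $TV^*rVT'$ is a $C^k$ kernel for $r\in R$. That is, $SRS\subset S$.

Let $u:L^2(Y_0)\to L^2(Y;E)$ be a regular isometry and put $w=Vu$. For large $n$, the elements of $\Lambda^nJ\Lambda^n$ are $C^k$ kernels on $Y_0$. For four such elements,
$$
x_1x_2x_3x_4=(x_1w^*)(wx_2w^*)(wx_3w^*)(wx_4)\in JS^2J.
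$$
So the ideal $I=RS^2R$ contains $(J\Lambda^{2n}J)^5$. Lemmas \ref{L.factor} and \ref{L.nil} give $K_0(I)\simeq K_0(J)$.

Lemma \ref{L.morita} applies to both corners of the ring
$$
\begin{pmatrix}SRS&SR\\RS&I\end{pmatrix}\subset M_2(J).
$$
It follows that the composite $K_0(SRS)\to K_0(S)\to K_0(J)$ is an isomorphism. The first map is onto, because $S^2\subset SRS$. Hence the second is an isomorphism.
\end{proof}

The next lemma is a standard fact about proper actions. We include the proof for our class of functions.

\begin{lemma}\label{L.proper}
If $M$ is proper, then the maps from $F(M)$ and from $K_0(C_c^\infty(\GR\times_BM))$ to $K_0(C^*_r(M))$ are isomorphisms.
\end{lemma}

\begin{proof}
For compact $C\subset M$, the set $\{(g,x):x,g^{-1}x\in C\}$ is compact. The elements of $\fA(M)$ supported there and bounded in $\cS^p$ form a Fr\'echet algebra. Let $\|f\|_j$ be the supremum of the $j$-allowed derivatives. In this algebra, up to constants,
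\begin{gather*}
\|faf\|_0\lesssim\|f\|_0^2\|a\|_r,\qquad
\sup\|ff'\|_{\cS^p}\lesssim\sup\|f\|_{\cS^p}\,\|f'\|_0,\\
\|ff'\|_j\lesssim\|f\|_j\|f'\|_{j-1}+\|f\|_{j-1}\|f'\|_j\quad(j\ge1).
\end{gather*}
The first inequality holds because the values of $faf$ are matrix coefficients of the operators \eqref{eq.regular} for $a$.

The numbers $r_j=\lim\|f^n\|_j^{1/n}$ therefore satisfy $r_0\le\|f\|_r$ and $r_j^2\le r_jr_{j-1}$. So $\sum f^n$ converges in the Fr\'echet algebra if $\|f\|_r<1$. By density, $\fA(M)^+$ is closed under inversion in its $C^*$-completion. The identity $(1-f)^{-1}=1+f+f(1-f)^{-1}f$ keeps the resolvents of $f$ in one unitized Fr\'echet algebra, where they vary continuously.

Thus $\fA(M)$ and its matrix algebras are closed under holomorphic functional calculus, and the density theorem applies. The scalar case is the same.
\end{proof}

We also need one case of homotopy invariance. That stabilization forces homotopy invariance goes back to Higson \cite{Hi} and, for Schatten ideals, to Cuntz and Thom \cite{CT}. The dyadic argument below is adapted from \cite[Chapter 3]{CMR}.

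\begin{lemma}\label{L.homotopy}
Let $Z\subset M$ be closed and invariant. Let $\theta:\GR\times_BM\to\CC$ be smooth, with
$$
\theta(g,x)=\theta(h,x)+\theta(h^{-1}g,h^{-1}x)
$$
on a neighborhood of $\{(g,h,x):x\in Z\}$. Then $f\mapsto e^\theta f$ induces the identity on $K_0(\fA(M)/\fA(M\smallsetminus Z))$.
\end{lemma}

\begin{proof}
Write $\fA_Z$ for the quotient ring, and define $\fB_Z$ in the same way. Each bounded operator $D$ on a separable Hilbert space gives a homomorphism $f\mapsto f\otimes e^{\theta D}$ from $\fA_Z$ to $\fB_Z$. If $D-D'\in\cS^2$, the two homomorphisms agree modulo $\fA_Z$, so the pair defines an endomorphism $[D,D']$ of $K_0(\fA_Z)$. This is additive under direct sums, is invariant under unitary equivalence, and satisfies $[D,D']+[D',D'']=[D,D'']$.

Let $D_l,D_m,D_r$ be the diagonal operators, indexed by the dyadic subintervals of $[0,1]$, whose entries are the left endpoints, midpoints and right endpoints. Their differences are in $\cS^2$. Each dyadic interval other than $[0,1]$ is the left or right half of exactly one other. Hence
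$$
[D_l,D_r]=[0,1]+[D_l,D_m]+[D_m,D_r]=[0,1]+[D_l,D_r],
$$
where $0$ and $1$ act on $\CC$. So $[0,1]=0$, as claimed.
\end{proof}

\section{The transfer along a projective bundle}\label{S.transfer}

Let $E\to M$ be an equivariant complex vector bundle of rank at least two. We do not assume that it has an invariant metric. Let $\pi:X=\PP(E)\to M$ be its projective bundle and $L\subset\pi^*E$ the tautological line bundle.

Choose a smooth, non-equivariant embedding $E\subset M\times\CC^N$, and let $p_L$ be the orthogonal projection of $X\times\CC^N$ onto $L$. Let $c(g,\xi)\in M_N(\CC)$ be $p_L(g^{-1}\xi)$ followed by $g:L_{g^{-1}\xi}\to L_\xi$. Then $f\mapsto f\otimes c$ is a homomorphism $\fA(X)\to M_N(\fA(X))$. We write $y\mapsto y\cdot L$ for the induced map on $F(X)$.

\begin{lemma}\label{L.twist}
We have $\pi^*N(M)\subset N(X)$ and $N(X)\cdot L\subset N(X)$.
\end{lemma}

\begin{proof}
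The map $\pi$ is proper, so $\pi^*$ extends to the reduced crossed products. By Lemma \ref{L.homotopy}, with $Z=X$ and $\theta=\log\|c\|$, we may replace $c$ by $c/\|c\|$. This makes the action on $L$ unitary. The operators \eqref{eq.regular} for $f\otimes c/\|c\|$ are then obtained from those for $f$ by conjugating with isometries. So this homomorphism also extends to the completions.
\end{proof}

The transfer loses derivatives, which is why the groups $F^j$ were introduced. We use the same notation for a class in $F$ and its images in the groups $F^j$.

\begin{theorem}\label{T.transfer}
For each finite $j$ there are a finite $j'$ and a homomorphism $\pi_!:F^{j'}(X)\to F^j(M)$ such that, for all $y\in F(M)$,
$$
\pi_!(\pi^*y)=y,\qquad\pi_!(\pi^*y\cdot L)=0.
$$
\end{theorem}

\begin{proof}
{\em Step 1: a filtered ring.} Give the fibers $X_x$ their Fubini--Study metrics, and put
$$
\cV^s_x=\bigoplus_qH^{s-q}(X_x;\Lambda^{0,q})\otimes H,\qquad s\in\ZZ.
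$$
Let $\Psi^{-r}$ consist of the smooth families, indexed by $x\in M$, of pseudodifferential operators on $X_x$ whose component from degree $q$ to degree $q'$ has order at most $q'-q-r$. They act as the identity on $H$ and map $\cV^s$ to $\cV^{s+r}$. The operator $\db$ and its Hodge homotopy $h$ belong to $\Psi^0$. They satisfy
$$
\db h+h\db=1-\kappa,
$$
where $\kappa\in\Psi^{-1}$ is the projection onto the constant functions.

Fix $n\ge j+1$ so large that, without the factor $H$, the inclusions $\cV^n\to L^2\to\cV^{-n}$ are of trace class. Decompose $\cV^0_x$ into the spectral subspaces of $(1+\Delta)^{1/2}$ for the intervals $[2^\nu,2^{\nu+1})$, $\nu\ge0$, where $\Delta$ is the Dolbeault Laplacian. Consider families of block matrices
$$
a(g,x)=(a_{\mu\nu}(g,x)):\cV_{g^{-1}x}\to\cV_x,
$$
supported in a compact subset of $\GR\times_BM$. For $r\ge0$, let $\fD^{-r}$ consist of those that satisfy the following conditions in local unitary trivializations of $E$.
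\begin{enumerate}
\item Each block has norm continuous $j$-allowed derivatives.
\item Each $j$-allowed derivative $\partial^\gamma a$ is locally uniformly bounded from $\cV^s$ to $\cV^t$ whenever
$$
s\ge|\gamma|-n,\qquad t\le n-|\gamma|,\qquad t\le s+r-|\gamma|.
$$
\item The family $a$ is bounded in $\cS^p(\cV^n,\cV^{-n})$ for some $p<\infty$.
\end{enumerate}

Under convolution, $\fD^{-r}\fD^{-r'}\subset\fD^{-r-r'}$. Indeed, (2) makes the series defining a block of the product converge geometrically, together with its allowed derivatives. To estimate a Leibniz term $\partial^\alpha a\,\partial^\beta a'$ from $\cV^s$ to $\cV^t$, pass through $\cV^u$, where
$$
\max(|\alpha|-n,\ t-r+|\alpha|)\le u\le\min(n-|\beta|,\ s+r'-|\beta|).
$$
The inequalities in (2) for $r+r'$ and $\gamma=\alpha+\beta$ guarantee that such a $u$ exists. Condition (3) is preserved because the factors are bounded on $\cV^{\pm n}$.

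The same estimate shows that $\Psi^{-r}$ multiplies $\fD^{-r'}$ into $\fD^{-r-r'}$ on either side. It also shows that the definition is independent of the trivializations, since changes of trivialization are block diagonal and satisfy (1) and (2) with $r=0$. We obtain a unital ring and an ideal,
$$
\fR=\Psi^0\oplus\fD^0,\qquad\fJ=\Psi^{-1}\oplus\fD^{-1}.
$$

{\em Step 2: a map $\varepsilon:K_0(\fJ)\to F^j(M)$.} Let $a\in\fD^{-j-2}$. All its allowed derivatives are bounded from $\cV^{-1}$ to $\cV^1$. Truncating to the blocks with indices at most $\nu$ therefore changes them by $O(2^{-\nu})$ in the operator norm of $\cV^0$. So they are norm continuous on $\cV^0$. By (3), the singular values of $a$ on $\cV^0$ satisfy
$$
s_i(a)\le C(2^{-\nu}+2^{2n\nu}i^{-1/p})\quad\text{for all }\nu.
$$
Hence $a$ is bounded in some Schatten class on $\cV^0$.

Choose finitely many unitary trivializations of $E$ covering $M$, inducing trivializations $\tau_i$ of $\cV^0$, and a subordinate smooth partition of unity $\sum\rho_i^2=1$. The isometry $\tau=(\rho_i\tau_i)_i$ gives a homomorphism
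$$
\fD^{-j-2}\to\fA^j(M),\qquad a\mapsto\tau(x)a(g,x)\tau(g^{-1}x)^*.
$$
By split exactness, $K_0(\fJ)=K_0(\Psi^{-1})\oplus K_0(\fD^{-1})$. By Lemma \ref{L.nil}, $K_0(\fD^{-1})\simeq K_0(\fD^{-j-2})$. Let $\varepsilon$ be zero on the first summand and the induced map on the second.

{\em Step 3: the transfer.} Let $U(g,x)$ be the action of $g$ on forms, from $X_{g^{-1}x}$ to $X_x$. For $f\in\fA^{j'}(X)$ put
$$
\phi(f)(g,x)=f(g,\cdot)|_{X_x}\,U(g,x).
$$
This is multiplicative. A derivative $\partial^\gamma\phi(f)$ is $U$ followed by a differential operator of order at most $|\gamma|$, whose coefficients have at least $j'-j$ derivatives along $X_x$. Condition (2) has to be checked on only finitely many Sobolev spaces, so (1) and (2) hold with $r=0$ if $j'$ is large. In an orthonormal basis of eigenforms, the matrix entries of multiplication by $f$ are uniformly bounded in $\cS^p$. Together with the choice of $n$, this gives (3). Thus $\phi(f)\in\fD^0$.

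The action is holomorphic on the fibers, so $U$ commutes with $\db$. Therefore
$$
[\db,\phi(f)]=(\db f\wedge)\,U\in\fD^{-1},
$$
because exterior multiplication raises the degree without losing a derivative.

Extend $\phi$ unitally to $\fA^{j'}(X)^+$. For an idempotent matrix $e$ over this ring, $P=\phi(e)$ is a graded idempotent commuting with $\db$ modulo $\fJ$. Modulo $\fJ$, the pair $(P,P\db P)$ is thus a direct summand of a contractible complex. Define
$$
\pi_![e]=\varepsilon\,\chi(P,P\db P).
$$
If $w$ is invertible, $\phi(w)$ is a graded automorphism commuting with $\db$ modulo $\fJ$. By Lemma \ref{L.torsion}, the formula is invariant under conjugation and additive. It defines a homomorphism on $K_0(\fA^{j'}(X)^+)$, which we restrict to $F^{j'}(X)$.

{\em Step 4: the two identities.} Write $y=[e+f]-[e]$, where $e$ is a scalar idempotent matrix and $f$ is a matrix over $\fA(M)$. Complexes defined over $\Psi^0$ are annihilated by $\varepsilon\chi$. In particular, $\pi_![e]=0$.

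The idempotent $P=e+\phi(\pi^*f)$ commutes with $\db$ exactly and preserves the constants. Hence
$$
0\to P\kappa\to P_0\to P_1\to\cdots
$$
is a direct summand of a sum of augmented Dolbeault complexes, and so is contractible over $\fR$. Since $P\kappa$ vanishes modulo $\fJ$, we obtain $\chi(P,\db)=[P\kappa]$. Under the homomorphism of Step 2, $\phi(\pi^*f)\kappa$ becomes $vfv^*$, where $v$ is the smooth isometry obtained by restricting $\tau$ to the normalized constants. Thus $\pi_!(\pi^*y)=y$.

For $\pi^*y\cdot L$, the idempotent is the orthogonal sum of
$$
e\otimes(1-p_L)\quad\text{and}\quad P_L=e\otimes p_L+\phi(\pi^*f\otimes c).
$$
Since $[\db,p_L]$ has entries in $\Psi^{-1}$, the complex splits accordingly modulo $\fJ$. The first summand is defined over $\Psi^0$.

On each fiber, $L$ is a holomorphic subbundle of $\CC^N$. So $p_L\db p_L$ is the Dolbeault operator of $L$, and it commutes with $P_L$ exactly. All cohomology groups of $\mathcal O(-1)$ on a projective space of positive dimension vanish. By Hodge theory, the Dolbeault complex of $L$ is contractible over $\Psi^0$. The second summand is therefore contractible over $\fR$, and $\pi_!(\pi^*y\cdot L)=0$.
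\end{proof}

\section{Reduction to proper actions}\label{S.tower}

Call a $\GR$-manifold $M$ {\em good} if $N(M)$ maps to zero in $F^j(M)$ for every finite $j$. Proper $\GR$-manifolds are good by Lemma \ref{L.proper}. A {\em tower} over $M$ is a finite sequence $M_n\to\dots\to M_0=M$ in which each map is either the projective bundle of an equivariant complex vector bundle or an equivariant bundle of complex affine lines.

\begin{lemma}\label{L.descent}
If the top of a tower over $M$ is good, then $M$ is good.
\end{lemma}

\begin{proof}
It suffices to treat one step $M'\to M$. For a projective bundle, apply Lemma \ref{L.twist} and Theorem \ref{T.transfer}.

Suppose that $M'$ is a bundle of affine lines. Let $E$ be the rank two bundle of fiberwise affine functions, and put $X=\PP(E)$. The constant functions define an invariant section $Z\subset X$. Sending a point to the line of functions vanishing there identifies $M'$ with $X\smallsetminus Z$.

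Extend the invariant section $1$ of $L|_Z$ to a smooth section $s$ of $L$. Near $\GR\times_BZ$ we have
$$
g\,s(g^{-1}\xi)=e^{\theta(g,\xi)}s(\xi),
$$
where $\theta$ is smooth and vanishes on $\GR\times_BZ$. After multiplication by a cut-off function, $\theta$ satisfies the hypothesis of Lemma \ref{L.homotopy}. Modulo $\fA(M')$ we have $f\otimes c=s(e^\theta f)s'$, where $s'=s^*/|s|^2$ near $Z$ and $s's=1$. Hence twisting by $L$ is the identity on $K_0(\fA(X)/\fA(M'))$.

Let $y\in N(M)$ and put $z=\pi^*y-\pi^*y\cdot L$. By half exactness, $z$ is the image of some $z'\in F(M')$. By Lemma \ref{L.twist}, $z\in N(X)$. The sequence
$$
0\to C_0(M')\to C_0(X)\to C_0(Z)\to0
$$
is equivariantly split by $\pi^*$, so its reduced crossed product is split exact. Thus $K_0(C^*_r(M'))\to K_0(C^*_r(X))$ is injective, and $z'\in N(M')$.

Since $M'$ is good, $z$ vanishes in $F^{j'}(X)$ for every finite $j'$. Theorem \ref{T.transfer} gives $y=\pi_!z=0$ in $F^j(M)$.
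\end{proof}

\begin{lemma}\label{L.tower}
If $\GR$ is admissible, there is a tower over $B$ whose top is proper.
\end{lemma}

\begin{proof}
Properness passes to closed subfamilies. So assume that $\GR$ is a bundle whose fiber $G$ has finitely many components. We begin with two remarks.

(i) {\em An equivariant real affine bundle $W\to M$ receives an equivariant map, over $M$, from the top of a tower.} Complexify $W$ and pull it back to the flag bundle of its bundle of translations. The flag bundle is an iterated projective bundle. Over it, the quotients of $W_\CC$ by the members of the flag form a sequence of bundles of affine lines. Finally, the real part maps $W_\CC$ to $W$.

(ii) {\em An equivariant complex vector bundle acquires an invariant metric on the top of a tower.} Pass to its flag bundle. Splittings of the flag are sections of affine bundles, and so are the logarithms of metrics on a line bundle. Now apply (i).

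Let $R$ be the radical of the identity component $G^0$, and let $\mathfrak s$ be the Lie algebra of $G^0/R$. The image of $G$ in $\operatorname{Aut}(\mathfrak s)$ is open, hence closed. Let $N_0$ be the kernel, and consider the series
$$
N_0\supset N_0\cap G^0\supset R\supset\overline{[R,R]}\supset\dots\supset1,
$$
which ends with the closed derived series of $R$. Its terms $N_i$ are closed and characteristic, so they define subbundles $\mathcal N_i\subset\GR$.

The first quotient is finite. The second is the center of the semisimple group $G^0/R$, a finitely generated abelian group. The others are connected and abelian. So each quotient has a canonical proper homomorphism to a real vector space. We take, respectively, the zero space, the tensor product with $\RR$, and the quotient by the maximal torus.

We construct inductively a tower for $\GR/\mathcal N_i$ with proper top. For $i=0$, apply (ii) to the bundle with fiber $\mathfrak s_\CC$. The top is proper because $G/N_0$ is closed in $GL(\mathfrak s_\CC)$.

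For the inductive step we may assume that $N_{i+1}=1$. Write $\mathcal N=\mathcal N_i$, and let $\lambda:\mathcal N\to\mathcal W$ be the proper homomorphism to a vector bundle just described. The family $\GR$ acts on $\mathcal W$ by conjugation, and $\mathcal N$ acts trivially. Let $M$ be the proper top for $\GR/\mathcal N$, and let $\rho$ be a smooth cut-off function on $M$, so that $\int_{\GR/\mathcal N}\rho(h^{-1}x)\,dh=1$.

A partition of unity on $\GR/\mathcal N$ gives a smooth map $\psi:\GR\to\mathcal W$ over $B$ with $\psi(ng)=\lambda(n)+\psi(g)$ for $n\in\mathcal N$. As in the usual proof that proper actions have no higher cohomology, put
$$
\beta(g,x)=\int_{\GR/\mathcal N}\big(\psi(gh)-g\psi(h)\big)\rho(h^{-1}x)\,dh.
$$
The integrand depends only on the coset of $h$. Left invariance of the measure gives
$$
\beta(g_1g_2,x)=\beta(g_1,g_2x)+g_1\beta(g_2,x),
$$
and $\beta(n,x)=\lambda(n)$. So $g(w,x)=(gw+\beta(g,x),gx)$ makes $\mathcal W\times_BM$ an equivariant affine bundle over $M$.

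This action is proper. Indeed, an element that moves a given compact set to meet itself has the form $ng'$ with $g'$ in a compact set. Then $\lambda(n)$ is bounded, so $n$ also lies in a compact set. Now apply (i), noting that a $\GR$-manifold mapping equivariantly to a proper one is proper.
\end{proof}

\section{The algebraic index: A formula}\label{S.formula}

Let $\GR$ be a bundle whose fiber $G$ has finitely many components, and let $K\subset G$ be a maximal compact subgroup. All such subgroups are conjugate, and $G/K$ is $K$-equivariantly diffeomorphic to a vector space \cite[Chapter XV]{Ho}. Thus $G/K$ and $N_G(K)/K=(G/K)^K$ are contractible, and so is the space $G/N_G(K)$ of maximal compact subgroups.

We can therefore choose a subbundle $\mathcal K\subset\GR$ such that $(\GR,\mathcal K)$ is locally isomorphic to $U\times(G,K)$. Let $\mathfrak k\subset\lgg$ be the bundles of Lie algebras.

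\begin{theorem}\label{T.main}
Let $\GR$ be admissible, let $Y$ satisfy the assumption of Section \ref{S.def}, and let $1\le k<\infty$. Then
$$
\iota:K_0(\cI^k(Y;E))\to K_0(C^*_r(\GR))
$$
is injective. If $\GR$ is a bundle whose fibers have finitely many components, then $\iota$ is an isomorphism, and both groups are isomorphic to $K_0(C_0(\lgg/\mathfrak k)\rtimes\mathcal K)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L.compare}, we may replace the source of $\iota$ by $F(B)$. By Lemmas \ref{L.descent} and \ref{L.tower}, $B$ is good. Since $F(B)=F^k(B)$, this means that $N(B)=0$. So $\iota$ is injective.

Now let $\GR$ be a bundle as in the second statement. Let $X$ be the vertical tangent bundle of $\GR/\mathcal K$. It is a proper $\GR$-manifold whose fibers have invariant almost Hermitian structures, and $C^*_r(X)$ is Morita equivalent to $C_0(\lgg/\mathfrak k)\rtimes\mathcal K$. The descent of the fiberwise Dolbeault--Dirac operator defines a map
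$$
\mu:K_*(C^*_r(X))\to K_*(C^*_r(\GR)).
$$

When $B$ is a point, $\mu$ is the Connes--Kasparov map \cite{Ka}. It is an isomorphism for every Lie group with finitely many components \cite[Theorem 1.1]{CEN}. In general, triangulate $B$ so finely that $(\GR,\mathcal K)$ is trivial over each simplex. Over an open simplex, $\mu$ is a suspension of the map for $G$. Both $C^*$-algebras are locally trivial fields over $B$ and the cycle is $C(B)$-linear, so $\mu$ is compatible with the six-term sequences of the skeleta. By the Five Lemma, $\mu$ is an isomorphism.

It remains to lift the image of $\mu$ to $F(B)$. Represent the Dolbeault--Dirac class by an invariant, properly supported pseudodifferential family $D$ of order zero with unitary principal symbol. Such a family is obtained by averaging with a cut-off function. Form $\Theta$ as in \eqref{eq.Theta} from $D$ and $D^*$.

Let $U(g)$ be the action on forms on $X_b$. Let $\mathfrak E^{-r}$ be the convolution ring of the functions $g\mapsto T(g)U(g)$, where $T$ is a smooth family of pseudodifferential operators of order $-r$, compactly supported in $\GR\times_BX\times_BX$. For $f\in C_c^\infty(\GR\times_BX)$ put $\phi(f)(g)=f(g,\cdot)U(g)$. The two homomorphisms
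$$
\phi_0(f)=\Theta\,\phi(f)e_0\,\Theta^{-1},\qquad\phi_1(f)=\phi(f)e_1
$$
take values in $\mathfrak E^0$ and agree modulo $\mathfrak E^{-1}$. They form the quasi-homomorphism associated with the descended cycle.

By Lemma \ref{L.proper}, every class in $K_0(C^*_r(X))$ comes from $C_c^\infty(\GR\times_BX)$. So its image under $\mu$ comes from $K_0(\mathfrak E^{-1})$. Since $\mathfrak E^{-1}/\mathfrak E^{-r}$ is nilpotent, it comes from $K_0(\mathfrak E^{-r})$ for every $r$.

For large $r$, the operators $T(g)U(g)$ have compactly supported Schwartz kernels of class $C^k$ in all variables. Local charts and a partition of unity embed the spaces of $L^2$ forms on $X_b$ isometrically into one Hilbert space. This gives a homomorphism $\mathfrak E^{-r}\to\fA(B)$, through which the map to $K_0(C^*_r(\GR))$ factors. Hence $\iota$ is onto.
\end{proof}

Now suppose that the fibers of the bundle $\GR$ are simply-connected and solvable. They have no nontrivial compact subgroups, so the action on $Y$ is free. Nistor \cite[Corollary 1 and Theorem 5]{N} constructs an isomorphism $K_0(C^*_r(\GR))\simeq K^0(\lgg^*)$ and proves, for elliptic $A\in\Psm m{Y;E,E}$, that
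$$
Ch(\ind_\GR(A))=(-1)^n\pi_*\big(Ch[\sigma_m(A)]\,\mathcal T\big).
$$
Here $[\sigma_m(A)]\in K^1((S^*_{vert}Y)/\GR)$ is the symbol class and $\mathcal T$ is the Todd class of $((T_{vert}Y)/\GR)\otimes\CC$. The fiber integration $\pi_*$ and the dimensional sign $(-1)^n$ are those of \cite{N}.

\begin{theorem}\label{T.formula}
Let $1\le k<\infty$. For admissible $\GR$, the algebraic index $\ind^k(A)$ of an elliptic family is the unique class that maps to $\ind_\GR(A)$. If $\GR$ is a bundle of simply-connected solvable groups, then $K_0(\cI^k(Y;E))\simeq K^0(\lgg^*)$ for every $E$, and for elliptic $A\in\Psm m{Y;E,E}$ we have
$$
Ch(\ind^k(A))=(-1)^n\pi_*\big(Ch[\sigma_m(A)]\,\mathcal T\big)\in H^*_c(\lgg^*).
$$
This formula determines $\ind^k(A)$ up to torsion.
\end{theorem}

\begin{proof}
The first statement is the injectivity in Theorem \ref{T.main}. For the second, compose $\iota$ with Nistor's isomorphism and use his formula. The last holds because the Chern character is rationally injective on $K^0(\lgg^*)$.
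\end{proof}

{\em Observations.} Injectivity in Theorem \ref{T.main} uses neither the Connes--Kasparov isomorphism nor any representation theory. Admissibility enters only through Lemma \ref{L.tower}. We do not know whether it can be omitted for families of connected groups that are not locally trivial.

One should not expect injectivity for arbitrary discrete fibers. The assembly map for the group ring over the Schatten classes is always rationally injective \cite{Yu}, whereas the preprint \cite{OA} announces a group for which the reduced assembly map is not.

\section{Inverses with compact support}\label{S.inverse}

We now describe what the vanishing of the index means for the operator itself.

\begin{theorem}\label{T.inverse}
Let $\GR$ be admissible and let $Y$ satisfy the assumption of Section \ref{S.def}. Let $A\in\Psm m{Y;E_0,E_1}$ be elliptic, with parametrix $Q$. The following are equivalent.
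\begin{enumerate}
\item $\ind_\GR(A)=0$.
\item For every sufficiently large finite $k$ there are invariant $C^k$ kernels $R$ and $R'$, compactly supported modulo $\GR$, such that
$$
(Q+R')(A+R)=1,\qquad(A+R)(Q+R')=1.
$$
\end{enumerate}
\end{theorem}

In particular, for $s$ in any prescribed bounded interval, $A_b+R_b$ can be made bijective both from $H^s_{\rm comp}$ to $H^{s-m}_{\rm comp}$ and from $H^s_{\rm loc}$ to $H^{s-m}_{\rm loc}$, for all $b$.

\begin{proof}
Assume (2). Using $A+tR$ and $Q+tR'$ in \eqref{eq.Theta} gives, for large $k$, a norm continuous path of idempotents from $\Theta e_0\Theta^{-1}$ to $e_1$. This proves (1).

Assume (1), and let $l$ be large. Write $T\equiv T'$ if $T-T'$ is a $C^{l'}$ kernel, where $l'\to\infty$ as $l\to\infty$. Every operator below is a sum of products of a bounded number of factors. Each factor is either a $C^l$ kernel or a tame operator whose loss of smoothness is bounded independently of the choices made for that $l$. So all the compositions are defined for large $l$ and respect $\equiv$. Let $\cH_i$ stand for sections of $E_i$, and $\cH'$ for functions on $Y_0$.

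{\em Step 1: stable invertibility.} By Theorem \ref{T.main}, $\ind^l(A)=0$. Hence, for some $N$, there is an isomorphism $w$ from $\Theta e_0\Theta^{-1}\oplus1_N$ to $e_1\oplus1_N$ over the ring
$$
\cI^l(Y;E_0\oplus E_1)+\CC e_0+\CC e_1.
$$
Correcting $w$ by the inverse of its scalar part, we may assume that $w$ and its inverse equal $e_1\oplus1_N$ modulo $\cI^l$. Put $\cH''=(\cH_0\oplus\cH_1)^N$. Then
$$
U=w(\Theta e_0\oplus1_N):\cH_0\oplus\cH''\to\cH_1\oplus\cH''
$$
is invertible, and $U\equiv A\oplus1$.

{\em Step 2: splitting an identity operator off $A$.} By Lemma \ref{L.isom}(b), take regular isometries $u_1:\cH'\to\cH_0$ and $u_2:\cH'\to\cH_1$ with ranges supported in $C_1$ and $C_2$. Cut off the kernels of $A$ and $Q$ invariantly, so that they vanish on $C_1\times_BC_2$ and $C_2\times_BC_1$. This changes them by smooth kernels and gives $u_2^*Au_1=0$ and $u_1^*Qu_2=0$.

The smooth kernel $r=u_1^*(1-QA)u_1$ factors as $\beta\alpha$ with $\alpha,\beta\in\cI^l(Y_0)$. Indeed, if $P$ is an invariant elliptic family of high order on $Y_0$ with parametrix $P'$, then
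$$
r=(rP)P'+r(1-PP')
$$
is a sum of two products of $C^l$ kernels. Lemma \ref{L.isom}(c) combines them into one. Put
$$
a_0=u_1,\quad a_0'=u_1^*,\quad a_1=Au_1+u_2\alpha,\quad a_1'=u_1^*Q+\beta u_2^*.
$$
Then $a_i'a_i=1$, $Aa_0\equiv a_1$ and $a_1'A\equiv a_0'$. With the idempotents $p_i=1-a_ia_i'$, it follows that
\begin{equation}\label{eq.split}
A\equiv p_1Ap_0+a_1a_0'.
\end{equation}

{\em Step 3: absorbing $\cH''$.} The isometry $V$ and Lemma \ref{L.isom}(c) give a tame isometry $t=(t_1,t_2):\cH'\oplus\cH''\to\cH'$, whose loss of smoothness is independent of $N$. Let $\cH'''$ be the range of $1-tt^*$. The maps
$$
w_i=(p_i+a_it_1a_i',\ a_it_2,\ a_i(1-tt^*)):\cH_i\oplus\cH''\oplus\cH'''\to\cH_i
$$
are invertible. The inverse of $w_i$ is the column with entries $p_i+a_it_1^*a_i'$, $t_2^*a_i'$ and $(1-tt^*)a_i'$. By \eqref{eq.split},
$$
A\equiv w_1(A\oplus1\oplus1)w_0^{-1}\equiv w_1(U\oplus1)w_0^{-1}=:\widetilde A.
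$$
The operator $\widetilde A$ is invertible, and $\widetilde A^{-1}\equiv\widetilde A^{-1}\widetilde AQ=Q$. Taking $l$ large in terms of $k$ proves (2).
\end{proof}

Finally, we show that $k$ must be finite. The argument resembles the use of determinants to prove the existence of resonances \cite{SZ}.

\begin{theorem}\label{T.smooth}
Let $B$ be a point, $\GR=\RR$, $Y=\RR\times(\RR/2\pi\ZZ)$, and $A=1-\partial_t^2-\partial_\vartheta^2$. Then $\ind_\GR(A)=0$, but $\ind^\infty(A)$ has infinite order. Thus Theorems \ref{T.main}, \ref{T.formula} and \ref{T.inverse} fail for $k=\infty$.
\end{theorem}

\begin{proof}
The symbol is positive, so $\ind_\GR(A)=0$. Suppose that $n\ind^\infty(A)=0$ for some $n\ge1$. Step 1 of the preceding proof gives a smooth kernel $R$ such that $U=(A^{\oplus n}\oplus1_N)+R$ is invertible as a matrix over $\Psm\infty Y$. We show that no such $U$ exists.

Both $U$ and $U^{-1}$ act on functions $e^{izt}u(\vartheta)$ for every $z\in\CC$. So the resulting operators $\widehat U(z)$ on smooth functions on the circle are all invertible. Let $D$ be $(1-\partial_\vartheta^2)^{-1}$ on the first $n$ components and zero on the others, and put $T=D+(0\oplus1_N)$. The Fredholm determinant
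$$
\Phi(z)=\det(\widehat U(z)T)=\det\big(1+z^2D+\widehat R(z)T\big)
$$
is entire. It has no zeros, because a null vector would be smooth. Write $\Phi=e^h$ with $h$ entire.

If the convolution kernel of $R$ is supported in $|t|\le a$, then $s_i(\widehat R(z)T)\le C_Mi^{-M}e^{a|z|}$ for every $M\ge2$. Also $s_i(D)=O(i^{-2})$. Weyl's inequality gives
$$
\operatorname{Re}h(z)\le2\sum_i\log\big(1+|z|^2s_i(D)+s_i(\widehat R(z)T)\big)\le C'_Me^{a|z|/M}.
$$
Since $M$ is arbitrary, the Borel--Carath\'eodory inequality shows that $h$ has exponential type zero.

For real $x\to\pm\infty$, the trace norm of $\widehat R(x)$ tends to zero and $\|(1+x^2D)^{-1}\|\le1$. So $\Phi(x)$ is asymptotic to
$$
\det(1+x^2D)=\Big(\frac{\sinh\pi\sqrt{1+x^2}}{\sinh\pi}\Big)^{2n}.
$$
Hence $h(x)=2\pi n|x|+O(1)$. The entire function $(h(z)-h(0))/z$ has exponential type zero and is bounded on the real axis. By the Phragm\'en--Lindel\"of theorem it is constant. But its limits at $\pm\infty$ are $\pm2\pi n$, a contradiction.
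\end{proof}

\end{document}
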